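\documentclass[a4paper]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lem}[Teo]{Lemma}
\newtheorem{Pro}[Teo]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Teo]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{{\cal O}}

\begin{document}

\title{An elementary proof of maximal rank\\ for 2-curvilinear schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof, in every characteristic, of Ro\'e's
maximal rank theorem for plane zero-dimensional schemes contained in the
double of a smooth curve.
\end{abstract}

\section{Introduction}

A classical interpolation problem asks how many conditions a
zero-dimensional scheme in general position imposes on the plane curves of
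a given degree. The naive count is right for $r\ne 2,5$ double points
\cite{Hir85} and for curvilinear schemes \cite{CG94,CM98}. With few
exceptions, it is also right for nodes together with ordinary cusps, by
Barkats \cite{Bar98}, and for nodes together with tacnodes, by Ro\'e
\cite{Roe01}. All these schemes lie in the double of a smooth curve. In
\cite{Roe06}, Ro\'e proved a theorem for arbitrary schemes with this
property, subject to one numerical inequality. His later work \cite{Roe14}
develops the computation of limit linear systems further, and treats
singularities of types $A$, $D$, $E$ in degrees above 28. The purpose of
this note is to prove the main theorem of \cite{Roe06} using only linear
algebra and the first order Taylor formula.

\medskip

Throughout, $k$ is an algebraically closed field of any characteristic. A
zero-dimensional scheme $Z\subset\P^2$ has \emph{maximal rank in degree $d$}
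if the restriction
$$\Gamma(\O_{\P^2}(d))\longrightarrow\Gamma(\O_Z(d))$$
is injective or surjective, and has \emph{maximal rank} if this holds for
every $d$.

One calls $Z$ \emph{2-curvilinear} if each of its local rings is a quotient
of $k[[x,y]]/(y^2)$. Choose such presentations, let $a$ be the total length
of the subscheme cut out by $y=0$, and let $N=a+b$ be the length of $Z$. We
then say that $Z$ has \emph{type} $(a,b)$. The largest possible $a$ is the
\emph{maximal contact} $\ell$ of $Z$.

The embeddings of $Z$ in $\A^2$ are the pairs of generators of the algebra
$\O_Z$, which form an open subset $U$ of the affine space $\O_Z\times\O_Z$.
So the subschemes of $\P^2$ isomorphic to $Z$ are parameterized by the
irreducible variety $\mathrm{PGL}_3\times U$, and we may speak of a general
one. Maximal rank in degree $d$ is an open condition, and it is automatic
for $d\ge N-1$. To prove it for the general member it therefore suffices to
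find one example for each $d$.

\begin{Teo}
\label{mainthm}
Let $Z$ be a 2-curvilinear scheme of length $N$ and maximal contact $\ell$,
with $N\le 2\ell-3\sqrt{N-\ell}$. Then a general subscheme of $\P^2$
isomorphic to $Z$ has maximal rank.
\end{Teo}

This is \cite[theorem 1.1]{Roe06}, where the slightly stronger inequality
$N\le 2\ell-1-3\sqrt{N-\ell}$ is assumed. The coefficient 3 cannot be lowered
in characteristic two (remark \ref{sharp}).

The singularity scheme of type $A_m$, $m\ge1$, is defined in suitable local
coordinates by the ideal $(x^{m+1},x^{\lceil (m+1)/2\rceil}y,y^2)$. For
these schemes we obtain the following, which for $d\ge13$ is
\cite[theorem 1.2]{Roe06}.

\begin{Teo}
\label{secondthm}
A general union of singularity schemes of given types
$A_{m_1},\dots,A_{m_r}$ has maximal rank in every degree $d\ge 12$.
\end{Teo}

The lower degrees for singularity schemes are examined case by case in
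\cite[theorem 5.3]{Roe06}, and we do not return to them.

\medskip

The order in which we specialize is the one used by Ro\'e
\cite{Roe01,Roe06}. The components of $Z$ first collide along a smooth
curve, as in Hirschowitz's ``collision de front'' \cite{Hir85}. That curve
is then made more and more tangent to the exceptional divisor of a point,
and the divisor is removed repeatedly, as in the Horace method. The
difficulty is one of parity: a double curve meets the divisor with even
multiplicity, while every other step calls for an odd one. In \cite{Roe06}
this is overcome by extending the differential Horace lemma of
Alexander--Hirschowitz \cite{AH00} and \'Evain \cite{Eva97}, computing
higher traces and residuals of staircase ideals, and proving adjacencies
between strata of the Hilbert scheme built from varieties of clusters. The
last stratum is handled by a maximal rank result from \cite{Roe01}.

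None of these tools is needed here. The new ingredient is lemma
\ref{limit}: at an odd step, a single differentiation shows that the limit
linear system satisfies one more condition of the same kind as the given
ones. This turns the odd step into an even step. The induction (section
\ref{sec:onepoint}) then stays within one explicit family of ideals and ends
with polynomials in one variable. Both theorems are deduced in section
\ref{sec:2curv}. By \emph{semicontinuity} we mean only that the rank of a
matrix over $k[t]$ is, for all but finitely many $t\in k$, at least its rank
at $t=0$.

\section{Two algebraic lemmas}
\label{sec:lemmas}

Write $\ord$ for the order of vanishing at $x=0$, with $\ord 0=\infty$. For
$g\in k[x]$ and integers $a\ge b\ge 0$, consider the ideal of colength $a+b$
$$I_g(a,b)=\left(x^a,\ x^b(y-g),\ (y-g)^2\right)\subset k[x,y].$$
Let $P_y=\partial P/\partial y$. Since $P\equiv P(x,g)+(y-g)P_y(x,g)$ modulo
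$(y-g)^2$, a polynomial $P$ belongs to $I_g(a,b)$ if and only if
\begin{equation}
\label{eq:orders}
\ord P(x,g)\ge a \qquad\text{and}\qquad \ord P_y(x,g)\ge b.
\end{equation}
These are linear equations in $P$ which depend polynomially on the
coefficients of $g$. When they hold, write $P(x,g)=x^aA$ and
$P_y(x,g)=x^bB$. Setting $y=0$ in the congruence gives
\begin{equation}
\label{eq:taylor}
P(x,0)=x^aA-x^bgB+g^2C,\qquad A,B,C\in k[x].
\end{equation}
Both lemmas come from this identity. The first is the ordinary Horace step
for the line $y=0$.

\begin{Lem}
\label{divide}
Let $\ord g=r$, $a\ge b+r$ and $c=\min\{b,r\}$. If $P\in I_g(a,b)$ and
$\deg P(x,0)<r+c$, then $P=yQ$ with $Q\in I_g(a-r,b-c)$.
\end{Lem}

\begin{proof}
Each term on the right of \eqref{eq:taylor} has order at least $r+c$. Hence
$P(x,0)=0$, that is, $P=yQ$. From $P(x,g)=gQ(x,g)$ we get
$\ord Q(x,g)\ge a-r\ge b$. So $gQ_y(x,g)=P_y(x,g)-Q(x,g)$ has order at least
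$b$, and $\ord Q_y(x,g)\ge\max\{b-r,0\}=b-c$.
\end{proof}

\begin{Lem}
\label{limit}
Let $b\ge s\ge0$ and $a\ge b+s+2$. Let $V\subset k[x,y]$ be a
finite-dimensional subspace with $\deg P(x,0)\le 2s$ for all $P\in V$. If
$V\cap I_g(a,b+1)=0$ for some $g$ of order $s+1$, then
$V\cap I_{\tilde g}(a,b)=0$ for some $\tilde g$ of order at least $s$.
\end{Lem}

\begin{proof}
Write $g=x^{s+1}h$ with $h(0)\ne0$, and put $g_t=x^s(x-t)h$. Suppose that
$V\cap I_{g_t}(a,b)\ne 0$ for every $t\in k$. Then the equations
\eqref{eq:orders} for $g_t$ have a nonzero solution in $V\otimes k(t)$.
Clearing denominators and dividing by a power of $t$, we get a solution
$P\in V\otimes k[t]$ with $P|_{t=0}\ne0$.

Identity \eqref{eq:taylor} holds for $P$ and $g_t$, now with
$A,B,C\in k[x,t]$. After division by $x^{2s}$ it reads
$$x^{-2s}P(x,0)=x^{a-2s}A-x^{b-s}(x-t)hB+(x-t)^2h^2C.$$
The right side is a polynomial and the left side has degree at most $0$ in
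$x$, so neither depends on $x$. Differentiating with respect to $x$ and
setting $x=t$, we find
$$t^{b-s}h(t)B(t,t)=
\left.\frac{\partial (x^{a-2s}A)}{\partial x}\right|_{x=t}
\in t^{a-2s-1}k[t].$$
Since $a-2s-1>b-s$ and $h(0)\ne 0$, this forces $B(0,0)=0$. So at $t=0$ the
polynomial $P_y(x,g_t)=x^bB$ has order at least $b+1$. As $g_0=g$, it
follows that $P|_{t=0}$ is a nonzero element of $V\cap I_g(a,b+1)$, a
contradiction.
\end{proof}

\section{Schemes supported at one point}
\label{sec:onepoint}

Fix a degree $d\ge0$. For $0\le n\le d$, put
$$V_n=\Bigl\{\,\sum_{j=n}^d p_j(x)\,y^{j-n}\ \Bigm|\ \deg p_j\le j\,\Bigr\},
\qquad \dim V_n=\sum_{j=n+1}^{d+1}j.$$
Thus $V_0$ consists of the polynomials of degree at most $d$ in $xy$ and
$y$. In other words, it is the system of curves of degree $d$, seen in a
chart of the blown-up plane in which $y=0$ is the exceptional divisor. Every
$P\in V_n$ has $\deg P(x,0)\le n$, and for $n<d$ the multiples of $y$ in
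$V_n$ form the subspace $yV_{n+1}$.

\begin{Pro}
\label{induction}
Let $0\le n\le d$, and let $a,b$ be integers with
$$a+b=\dim V_n,\qquad 0\le b\le\sum_{j=n+1}^{d}\lfloor j/2\rfloor.$$
Then $V_n\cap I_g(a,b)=0$ for some $g\in k[x]$ with
$\ord g\ge\max\{n-b,\,n/2\}$.
\end{Pro}

\begin{proof}
We use descending induction on $n$. If $n=d$, then $(a,b)=(d+1,0)$ and $V_d$
is the space of polynomials in $x$ of degree at most $d$, so $g=0$ will do.

Let $n<d$, and put
$$c=\min\bigl\{b,\lfloor\tfrac{n+1}2\rfloor\bigr\},\qquad
r=n+1-c=\max\bigl\{n+1-b,\lceil\tfrac{n+1}2\rceil\bigr\}.$$
Note that $c\le\min\{b,r\}$. The hypotheses give $2b\le\dim V_n-(d+1)$, so
\begin{equation}
\label{eq:gap}
a-b\ge d+1\ge r+1.
\end{equation}
The pair $(a-r,b-c)$ satisfies the hypotheses for $n+1$. Hence there is a
$g$ with $\ord g\ge r$ and
$$V_{n+1}\cap I_g(a-r,b-c)=0.$$
By semicontinuity we may add a general scalar multiple of $x^r$ to $g$, and
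so assume that $\ord g=r$.

If $c=\min\{b,r\}$, then \eqref{eq:gap} and lemma \ref{divide} give
$V_n\cap I_g(a,b)=0$, and we are done because $r\ge\max\{n-b,n/2\}$.

Otherwise $c<b$ and $c<r$, which forces $n=2c$ and $r=c+1$. By
\eqref{eq:gap} we may apply lemma \ref{divide} to the pair $(a,b+1)$. Since
$\min\{b+1,r\}=r$ and $b+1-r=b-c$, it gives $V_n\cap I_g(a,b+1)=0$. By
\eqref{eq:gap} again, lemma \ref{limit} applies with $s=c$. It yields
$\tilde g$ with $V_n\cap I_{\tilde g}(a,b)=0$ and
$\ord\tilde g\ge c=\max\{n-b,n/2\}$.
\end{proof}

\section{Rank of 2-curvilinear schemes}
\label{sec:2curv}

It remains to pass from the ideals $I_g(a,b)$ to arbitrary 2-curvilinear
schemes. Put
$$D=\dim V_0=\binom{d+2}2,\qquad
q=\sum_{j=1}^d\lfloor j/2\rfloor=\lfloor d^2/4\rfloor\ge\frac{d^2-1}4.$$

\begin{Pro}
\label{degree}
Let $Z$ be a 2-curvilinear scheme of type $(a,b)$. If $b\le q$ or
$a\ge D-q$, then a general subscheme of $\P^2$ isomorphic to $Z$ has maximal
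rank in degree $d$.
\end{Pro}

\begin{proof}
Placing the components of $Z$ at distinct points of the $x$-axis, we may
write $\O_Z=k[x,y]/J$, where $y^2\in J$ and $J+(y)$ has colength $a$. The
$k[x]$-submodule $J/(y^2)$ of $k[x]\oplus k[x]y$ has a triangular basis, so
$$J=\left(\alpha(x)+\gamma(x)y,\ \beta(x)y,\ y^2\right),$$
with $\alpha,\beta$ monic of degrees $a,b$, and $\deg\gamma<b$. Since
$\alpha y\in J$, the polynomial $\beta$ divides $\alpha$, and so $b\le a$.
The generators of
$$J_t=\left(t^a\alpha(x/t)+t^a\gamma(x/t)y,\ t^b\beta(x/t)y,\ y^2\right)$$
are therefore polynomials in $x,y,t$, and $J_0=(x^a,x^by,y^2)$. For $t\ne0$,
the ideal $J_t$ defines the image $Z_t\cong Z$ of $Z$ under
$(x,y)\mapsto(tx,y)$. Division by the three generators reduces any
polynomial to a combination, with coefficients in $k[t]$, of the monomials
$x^i$ ($i<a$) and $x^iy$ ($i<b$). These form a basis of $k[x,y]/J_t$ for
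every $t\in k$, because its dimension is $a+b$. Hence, for any $g\in k[x]$,
the map
$$\rho_t:V_0\longrightarrow k[x,y]/J_t,\qquad P\longmapsto P(x,y+g),$$
is given by a matrix over $k[t]$.

Now let $b'=\min\{b,q\}$ and $a'=D-b'$. Proposition \ref{induction} with
$n=0$ provides a $g$ for which $V_0\to k[x,y]/I_g(a',b')$ is injective,
hence bijective. Adding a general constant to $g$, we may assume that
$g(0)\ne0$. By hypothesis, either $b=b'$, or else $b>b'$ and $a\ge a'$. In
both cases one of the ideals $I_g(a,b)$, $I_g(a',b')$ contains the other, so
$V_0\to k[x,y]/I_g(a,b)$ is injective or surjective. Up to the substitution
$y\mapsto y+g$, this map is $\rho_0$. By semicontinuity, $\rho_t$ has
maximal rank for general $t$.

Finally, the morphism $\varphi:\A^2\to\A^2\subset\P^2$ given by
$\varphi(x,y)=(x(y+g),\,y+g)$ is an open immersion on the set $y+g\ne0$.
This set contains $Z_t$ for general $t$, because $g(0)\ne0$. Thus
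$\varphi(Z_t)\cong Z$. By the description of $V_0$, the map $\rho_t$ is the
restriction of the polynomials of degree at most $d$ to $\varphi(Z_t)$,
which is therefore the required example.
\end{proof}

\begin{proof}[Proof of theorem \ref{mainthm}]
The scheme $Z$ has type $(a,b)=(\ell,N-\ell)$, with $a\ge b+3\sqrt b$. We
check that proposition \ref{degree} applies in every degree $d$. If $b>q$,
then $b\ge q+1>d^2/4$, so
$$a+q>2q+1+\frac{3d}2\ge\frac{d^2+3d+1}2=D-\frac12.$$
Since $a+q$ is an integer, $a\ge D-q$.
\end{proof}

\begin{proof}[Proof of theorem \ref{secondthm}]
An isomorphism between local plane schemes of embedding dimension two lifts
to a change of local coordinates, so the unions in question form one
isomorphism class. Its type $(a,b)$ satisfies $2a\ge3b$, because this is
true of each component. If $b>q$ and $d\ge12$, then
$$2(a+q-D)\ge 5q+3-2D\ge\frac{d^2-12d-1}4>-1.$$
So $a\ge D-q$, and proposition \ref{degree} applies.
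\end{proof}

\begin{Rem}
\label{sharp}
In characteristic two, proposition \ref{degree} is sharp in every even
degree $d=2e\ge2$. Take $b=q+1=e^2+1$ and $a=D-q-1=e(e+3)$. Let
$Z\subset\P^2$ be defined by $(x^a,x^by,y^2)$, for any local coordinates
$x,y$ at a point. Counting parameters, we find a curve $F=0$ of degree $e$
with $F\in(x^{a/2},y)$, and then $F^2\in(x^a,y^2)$. So $Z$ has length $D$ and
lies on a curve of degree $d$, and thus does not have maximal rank. Its
maximal contact is $a$, because its ideal contains $(x,y)^a$. Since
$a-b=3\sqrt{b-1}-1$, the coefficient 3 in theorem \ref{mainthm} is the
smallest that works in all characteristics.
\end{Rem}

\begin{thebibliography}{9}

\bibitem{AH00}
J.~Alexander and A.~Hirschowitz, \emph{An asymptotic vanishing theorem for
generic unions of multiple points}, Invent. Math. \textbf{140} (2000),
303--325.

\bibitem{Bar98}
D.~Barkats, \emph{Vari\'et\'es des courbes planes \`a n{\oe}uds et \`a
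cusps}, Algebraic geometry, Lecture Notes in Pure and Appl. Math., vol.~200,
Dekker, 1998.

\bibitem{CG94}
M.~V. Catalisano and A.~Gimigliano, \emph{On curvilinear subschemes of
$\P^2$}, J. Pure Appl. Algebra \textbf{93} (1994), 1--14.

\bibitem{CM98}
C.~Ciliberto and R.~Miranda, \emph{Interpolation on curvilinear schemes},
J. Algebra \textbf{203} (1998), 677--678.

\bibitem{Eva97}
L.~\'Evain, \emph{Dimension of linear systems: a combinatorial and
differential approach}, arXiv:alg-geom/9709032.

\bibitem{Hir85}
A.~Hirschowitz, \emph{La m\'ethode d'Horace pour l'interpolation \`a
plusieurs variables}, Manuscripta Math. \textbf{50} (1985), 337--388.

\bibitem{Roe01}
J.~Ro\'e, \emph{Conditions imposed by tacnodes and cusps}, Trans. Amer.
Math. Soc. \textbf{353} (2001), 4925--4948; arXiv:math/9905001.

\bibitem{Roe06}
J.~Ro\'e, \emph{Maximal rank for planar singularities of multiplicity 2},
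J. Algebra \textbf{302} (2006), 37--54. Statements are numbered as in
arXiv:math/0504457.

\bibitem{Roe14}
J.~Ro\'e, \emph{Maximal rank for schemes of small multiplicity by \'Evain's
differential Horace method}, Trans. Amer. Math. Soc. \textbf{366} (2014),
857--874.

\end{thebibliography}

\end{document}
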